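# A short proof of the Bownik–Jasper theorem on diagonals of compact self-adjoint operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bownik and Jasper characterized the diagonals of a compact self-adjoint operator up to the dimension of its kernel. We give a short proof of their theorem, together with its fixed-kernel and diagonal-to-diagonal refinements. Beyond basic spectral theory, we use only the finite-dimensional Schur–Horn theorem. Necessity is one application of Fatou's lemma. For sufficiency, we split off finite blocks using rotations so small that their product converges in norm.

## 1. Introduction

### Notation

Hilbert spaces are separable, and real or complex. A *diagonal* of an operator $T$ is a family $(\langle Te_i,e_i\rangle)_i$, where $(e_i)$ is an orthonormal basis.

A *list* is a finite or countably infinite family of real numbers, tending to $0$ if it is infinite. The order of its terms is irrelevant. We write $\oplus$ for concatenation and $0_r$ for a list of $r\le\infty$ zeros. For a list $a$, let $a_{>0}$ and $a_{<0}$ be the sublists of positive and negative terms, and let $z(a)$ be the number of zero terms. We write $x_\pm=\max(\pm x,0)$ for numbers, lists and self-adjoint operators.

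Let $a_k^*$ be the $k$-th largest positive term of $a$, or $0$ if there are fewer than $k$ positive terms. Then
$$S_k(a):=a_1^*+\dots+a_k^*$$
is the largest sum of at most $k$ terms of $a$. For a pair of lists $(\lambda,d)$, put
$$\Delta_k^\pm=S_k(\pm\lambda)-S_k(\pm d)\quad(k\ge0),\qquad \sigma_\pm=\liminf_{k\to\infty}\Delta_k^\pm .$$
The numbers $\sigma_\pm$ are the *excesses*. Consider the following conditions, each required for both signs.

- **(M)** $\Delta_k^\pm\ge0$ for all $k$.
- **(T)** If $d_\pm\in\ell^1$, then $\sigma_\pm\le\sigma_\mp$.
- **(Z)** If $\sigma_\pm=0$, then $z(\lambda)\ge z(d)$ and $\#\{i:\pm\lambda_i\ge0\}\ge\#\{i:\pm d_i\ge0\}$.

Write $\lambda\to d$ if every self-adjoint operator with diagonal $\lambda$ also has diagonal $d$. This relation is preserved by negating both lists. It is also preserved by finite or countable concatenation, as one sees by compressing the operator to the corresponding coordinate subspaces.

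### The theorems

**Theorem 1** (Bownik–Jasper [2, Theorem 1.3]). *Let $T$ be a compact self-adjoint operator on an infinite-dimensional space, with eigenvalue list $\lambda$, and let $d$ be an infinite list. The following are equivalent.*

1. *$d$ is a diagonal of some $T'$ in the norm closure of the unitary orbit of $T$.*
2. *$d$ is a diagonal of some $T'$ such that $T'\oplus\mathbf 0$ and $T\oplus\mathbf 0$ are unitarily equivalent, where $\mathbf 0$ is the zero operator on an infinite-dimensional space.*
3. *(M) and (T) hold.*

We deduce it from the following sharper result, which keeps track of the kernel.

**Theorem 2** (Bownik–Jasper [2, Theorems 10.1 and 10.2]). *Let $\lambda$ and $d$ be infinite lists.*

*(a) If $d$ is a diagonal of a compact self-adjoint operator with eigenvalue list $\lambda$, then (M), (T) and (Z) hold.*

*(b) If (M), (T) and (Z) hold and $\sigma_++\sigma_->0$, then $\lambda\to d$.*

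### Previous work

The finite-dimensional theorem is due to Schur [9] and Horn [6]. Trace-class versions were obtained by Gohberg and Markus [5] and by Arveson and Kadison [1]. Kaftal and Weiss [7] proved Theorem 1 for positive compact operators. Loreaux and Weiss [8] determined the diagonals of a positive compact operator with infinite-dimensional kernel. The remaining problem of a finite-dimensional kernel is treated in the recent preprints [3] and [10], both of which use Theorem 2 as an input.

To my knowledge, the only previous proof of Theorems 1 and 2 is the original one. It establishes necessity in [2, §§2–3] and sufficiency in seven steps occupying [2, §§4–10]. It also imports infinite-dimensional results of Bownik, Jasper and Siudeja [4] and a decomposition lemma of Kaftal and Weiss [7, Lemma 5.2].

### What is new

The contribution of this paper is the proof, which simplifies the original in three ways.

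- All the necessary conditions come from one nonnegative series that is symmetric under $T\mapsto-T$ (Section 2).
- Completeness of the new basis is proved once, from the fact that a norm limit of unitaries is unitary (Lemma 4).
- One construction handles every pair with two positive excesses (Proposition 5). The excesses may be equal or unequal, finite or infinite, and the lists may have any number of positive, negative and zero terms. This replaces most of [2, §§4–9].

The same method proves the two statements of Kaftal–Weiss type that we need (Section 5). Thus no infinite-dimensional Schur–Horn theorem is assumed.

Several ingredients have precedents. The diagonal-to-diagonal viewpoint, an estimate for $2\times2$ rotations, and the use of last zeros and record minima of $\Delta_k^+$ are in [4]. The test functions $(x-t)_+$, a convergent sequence of small rotations, and cancellation of excesses in finite blocks occur in [2, Definition 2.4, Lemma 6.2 and Theorem 7.4]. Using the divergence of $\sum d_i$ to absorb an excess goes back to [7].

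## 2. Necessity

*Proof of Theorem 2(a).* Let $d_i=\langle Te_i,e_i\rangle$. For $t\ge0$, put
$$\kappa_i(t)=\langle (T-t)_+e_i,e_i\rangle-(d_i-t)_+ .$$
This is continuous in $t$. It is nonnegative because $(T-t)_+$ dominates both $T-t$ and $0$.

For $k\ge1$ and $t=\lambda_k^*$, the operator $(T-t)_+$ has finite rank, and
$$S_k(\lambda)=kt+\operatorname{tr}(T-t)_+,\qquad S_k(d)\le kt+\sum_i(d_i-t)_+ .$$
Hence $\Delta_k^+\ge\sum_i\kappa_i(\lambda_k^*)\ge0$. Since $\lambda_k^*\to0$, Fatou's lemma gives
$$\sigma_+\ \ge\ \kappa:=\sum_i\kappa_i(0)=\sum_i\min\bigl(\langle T_+e_i,e_i\rangle,\langle T_-e_i,e_i\rangle\bigr).$$
The last equality uses $x-(x-y)_+=\min(x,y)$. If $d_+\in\ell^1$, then $\sigma_+=\kappa$, because both equal $\operatorname{tr}T_+-\sum_i(d_i)_+\in[0,\infty]$.

Replacing $T$ by $-T$ does not change $\kappa$. So $\Delta_k^-\ge0$ and $\sigma_-\ge\kappa$, with $\sigma_-=\kappa$ if $d_-\in\ell^1$. This proves (M) and (T).

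If either excess is zero, then $\kappa=0$. Therefore $T_-e_i=0$ whenever $d_i\ge0$, and $T_+e_i=0$ whenever $d_i\le0$. Counting the vectors $e_i$ in $\ker T$, $\ker T_-$ and $\ker T_+$ gives (Z). ∎

The last paragraph also shows that, when an excess vanishes, $T_\pm$ is supported on the closed span of $\{e_i:\pm d_i>0\}$. This is the decoupling used in [2, Theorem 11.5].

## 3. Splitting off finite blocks

For real $N$-tuples, write $\beta\prec\gamma$ if they have the same sum and, for every $k$, the sum of the $k$ largest terms of $\beta$ is at most that of $\gamma$.

**Schur–Horn theorem** [6, 9]. *A self-adjoint operator on $\mathbb R^N$ or $\mathbb C^N$ with eigenvalues $\gamma$ has diagonal $\beta$ if and only if $\beta\prec\gamma$.*

Call a pair $(\alpha,\beta)$ of finite lists a *block* if it satisfies (M) and the two lists have the same length and the same sum.

**Lemma 3.** *If $(\alpha,\beta)$ is a block, then $\alpha\to\beta$.*

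*Proof.* Arrange both lists, of length $N$, in nonincreasing order. If $\alpha_k\ge0$, then
$$\sum_{i\le k}\alpha_i=S_k(\alpha)\ge S_k(\beta)\ge\sum_{i\le k}\beta_i .$$
If $\alpha_k<0$, then
$$-\sum_{i>k}\alpha_i=S_{N-k}(-\alpha)\ge S_{N-k}(-\beta)\ge-\sum_{i>k}\beta_i .$$
Since the total sums agree, $\beta\prec\alpha$. If an operator has diagonal $\alpha$ and eigenvalues $\gamma$, then $\beta\prec\alpha\prec\gamma$, so it has diagonal $\beta$. ∎

A *transfer* of $s$ from a term $x$ to a term $y<x$ replaces them by $x-s$ and $y+s$, where $0\le s\le x-y$. Its *ratio* is $s/(x-y)$. Terms keep their indices under a transfer.

**Lemma 4.** *Let $\mathcal C$ be a class of pairs of infinite lists with the following property. Given $(\lambda,d)\in\mathcal C$, one marked term in each list, and $\theta>0$, one can make at most two transfers in $\lambda$, each of ratio at most $\theta$, after which the pair splits into a block containing both marked terms and a pair in $\mathcal C$.*

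*Then $\lambda\to d$ for every $(\lambda,d)\in\mathcal C$.*

*Proof.* Let $E$ be self-adjoint with diagonal $\lambda$ in the basis $(f_i)$.

We first realize a transfer by a rotation. Let $u,v$ be basis vectors with diagonal entries $x>y$. Rotate them to
$$u_\varphi=u\cos\varphi+v\sin\varphi,\qquad v_\varphi=-u\sin\varphi+v\cos\varphi,$$
and fix the other basis vectors. This is a unitary $R$ with $\|R-I\|\le|\varphi|$. It preserves the sum of the two entries, and
$$\langle Eu_\varphi,u_\varphi\rangle=x-(x-y)\sin^2\varphi+\operatorname{Re}\langle Eu,v\rangle\sin2\varphi .$$
Let $\psi\in[0,\pi/2]$ satisfy $\sin^2\psi=s/(x-y)$. The values at $\varphi=\pm\psi$ have average $x-s$. By continuity, some $\varphi$ with $|\varphi|\le\psi$ realizes the transfer of $s$.

Now index both lists by $\mathbb N$ and apply the hypothesis repeatedly to the remaining pair. At stage $j$, mark the first remaining index of each list and take $\theta=\sin^2(2^{-j})$. The resulting blocks $(\alpha^j,\beta^j)$ partition both index sets.

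The transfers at stage $j$ are realized on the current basis by a unitary $R_j$ with $\|R_j-I\|\le2^{1-j}$. Hence $R_j\cdots R_1$ converges in norm to a unitary $U$. Once an index lies in a block, its basis vector is never moved again. So $E$ has diagonal $\bigoplus_j\alpha^j$ in the orthonormal basis $(Uf_i)$. By Lemma 3, it also has diagonal $\bigoplus_j\beta^j=d$. ∎

It remains to verify the hypothesis of Lemma 4, which concerns only lists. Define the *margins* of a pair by
$$\mu_\pm=\inf_{k\ge1}\Delta_k^\pm .$$
We use five elementary facts, and their counterparts for the negative sign.

**(F1)** Deleting a term $c$ lowers $S_k$ by an amount in $[0,c_+]$. Lowering a term by $s\ge0$ lowers $S_k$ by an amount in $[0,s]$. Both follow from the description of $S_k$ as a maximum.

**(F2)** Suppose all terms of a list have modulus at most $\varepsilon$. If one term is raised by $s$ and at most one other term is changed arbitrarily, then every $S_k$ with $k\ge1$ increases by at least $s-2\varepsilon$.

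Indeed, start with an optimal selection of at most $k$ terms. After at most one removal and one addition, it contains the raised term, avoids the other changed term, and still has at most $k$ terms.

**(F3)** Transfers and removal of a block preserve (T).

Indeed, $S_k(a\oplus(c))-S_k(a)=(c-a_k^*)_+\to c_+$. So inserting $c$ into $\lambda$ adds $c_\pm$ to $\sigma_\pm$, and inserting it into $d$ subtracts $c_\pm$. Since $c_+-c_-=c$, a transfer or the removal of a block shifts both excesses by the same finite amount. Neither affects the summability of $d_\pm$.

**(F4)** If (M) holds and $\sigma_+>0$, we can arrange that $\mu_+>0$ by removing a block of positive terms, without changing $\sigma_+$ or any $\Delta_k^-$.

Indeed, let $r\ge0$ be the last index with $\Delta_r^+=0$. If $r\ge1$, then $d_r^*\ge\lambda_r^*\ge\lambda_{r+1}^*>d_{r+1}^*\ge0$. Thus the $r$ largest terms of the two lists are positive and form a block. Removing it replaces $\Delta_k^+$ by $\Delta_{r+k}^+$.

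**(F5)** If (M) holds and $\varepsilon>0$, there are arbitrarily large $n$ such that
$$\lambda_n^*,\,d_n^*<\varepsilon,\qquad \Delta_k^+\ge\Delta_n^+-\varepsilon\ \text{ for all }k\ge n,\qquad |\Delta_n^+-\sigma_+|\le\varepsilon\ \text{ if }\sigma_+<\infty .$$
We call such an $n$ an *$\varepsilon$-cut* of $(\lambda,d)$. If $\sigma_+<\infty$, take a large $n$ with $|\Delta_n^+-\sigma_+|<\varepsilon/2$. If $\sigma_+=\infty$, let $n$ minimize $\Delta_k^+$ over a far tail.

## 4. Two positive excesses

We will cut off a finite pair that has nearly equal sums and satisfies (M) with room to spare. The remainder may violate (M), but only by $2\varepsilon$. Two transfers of order $\varepsilon$ repair both defects.

**Proposition 5.** *If infinite lists $\lambda,d$ satisfy (M) and (T), and $\sigma_+,\sigma_->0$, then $\lambda\to d$.*

*Proof.* Let $\mathcal C$ be the class of pairs of infinite lists satisfying (T) and $\mu:=\min(\mu_+,\mu_-)>0$. By (F4) and Lemma 3, it suffices to verify the hypothesis of Lemma 4 for $\mathcal C$.

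Take $(\lambda,d)\in\mathcal C$ with marked terms, and let $0<\varepsilon\le\mu/12$. Choose $\varepsilon$-cuts $n$ of $(\lambda,d)$ and $m$ of $(-\lambda,-d)$, and put
$$p=\Delta_n^+,\qquad q=\Delta_m^- .$$
Negating both lists if necessary, assume $p\ge q$. Note that $q\ge\mu$.

**The finite pair.** We select finite sublists $\alpha$ of $\lambda$ and $\beta$ of $d$ in three rounds.

*Heads.* From each list take the $n$ largest positive terms and the $m$ negative terms of largest modulus, or all terms of that sign if there are fewer. We choose $n,m$ large enough that the heads contain every nonzero marked term. The sum of the head of $\lambda$ exceeds that of $d$ by $p-q$.

*Balancing terms.* Take finitely many further terms, either positive terms of $d$ or negative terms of $\lambda$, whose total modulus $h$ satisfies
$$p-q-2\varepsilon\le h\le p-q .$$
All unused terms have modulus less than $\varepsilon$, so this can be done as follows.

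- If $d_+\notin\ell^1$, use positive terms of $d$.
- If $d_+\in\ell^1$ and $\sigma_-=\infty$, then $\lambda_-\notin\ell^1$. Fix $K\ge m$ with $\Delta_k^-\ge p$ for all $k\ge K$. Use negative terms of $\lambda$ other than the $K$ of largest modulus.
- If $d_+\in\ell^1$ and $\sigma_-<\infty$, then (T) gives $p\le\sigma_++\varepsilon\le\sigma_-+\varepsilon\le q+2\varepsilon$. Take no terms.

*Padding.* Add any marked term that is zero. Then add enough further terms to make the lengths of $\alpha$ and $\beta$ equal. Both lists are infinite and tend to $0$, so the padding can be chosen with total modulus less than $\varepsilon$.

**Estimates.** Let $(\lambda',d')$ be the remaining pair, and put $g=\sum\alpha-\sum\beta$. Since $g$ is within $\varepsilon$ of $p-q-h$, we have $|g|\le3\varepsilon$. We claim that
$$\mu_\pm(\alpha,\beta)\ge\mu-\varepsilon,\qquad \mu_\pm(\lambda',d')\ge-2\varepsilon. \tag{1}$$

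For $1\le k\le n$, we have $\Delta_k^+(\alpha,\beta)=\Delta_k^+\ge\mu$. For $k>n$,
$$\Delta_k^+(\alpha,\beta)\ge S_n(\lambda)-\bigl(S_n(d)+h+\varepsilon\bigr)=p-h-\varepsilon\ge q-\varepsilon .$$
Similarly, $\Delta_k^-(\alpha,\beta)$ is at least $\mu$ for $1\le k\le m$. It is at least $q-\varepsilon$ for $k>m$, because no balancing term is a negative term of $d$. This proves the first half of (1).

For the second half, remove the terms in the order they were chosen. After the heads are removed, the positive and negative differences at index $k$ are
$$\Delta_{n+k}^+-p\ge-\varepsilon\qquad\text{and}\qquad\Delta_{m+k}^--q\ge-\varepsilon .$$
Removing terms of $d$ can only increase them. Removing balancing terms of $\lambda$ affects only the negative difference, and only when $m+k>K$. There it is at least $p-q\ge h$, so it stays nonnegative by (F1). Removing the padding costs at most $\varepsilon$. This proves (1).

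**The transfers.** The list $\alpha$ contains the terms $x=\max\lambda\ge\mu$ and $y=\min\lambda\le-\mu$. Choose terms $w,w'$ of $\lambda'$ with different indices. Transfer
$$8\varepsilon+g\ \text{ from }x\text{ to }w,\qquad\text{and}\qquad 8\varepsilon\ \text{ from }w'\text{ to }y .$$
Both amounts lie in $[5\varepsilon,11\varepsilon]$. The ratios are at most $11\varepsilon/(\mu-\varepsilon)\le1$, and this bound tends to $0$ with $\varepsilon$.

The sum of $\alpha$ has changed by $-g$, so it now equals the sum of $\beta$. By (1) and (F1), the new margins of the finite pair are at least $\mu-12\varepsilon\ge0$. It is therefore a block.

By (1) and (F2), the new margins of the remaining pair are at least $-2\varepsilon+(5\varepsilon-2\varepsilon)>0$. By (F3), it satisfies (T). It therefore belongs to $\mathcal C$. ∎

## 5. Lists of one sign

The next two propositions are diagonal-to-diagonal forms of the Kaftal–Weiss theorem. Compare [7], [4, Theorem 3.6] and [2, Propositions 8.3 and 8.4]. In this section we write $\Delta_k=\Delta_k^+$.

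**Proposition 6.** *Let $\lambda,d$ be infinite lists with all $\lambda_i\ge0$ and all $d_i>0$. If (M) holds, $\sigma_+>0$ and $\sum d_i=\infty$, then $\lambda\to d$.*

*Proof.* By (F4) and Lemma 3, it suffices to apply Lemma 4 to the class of such pairs with $\mu:=\mu_+>0$.

Let $0<\varepsilon\le\mu/12$. Choose an $\varepsilon$-cut $n$ so large that each nonzero marked term is among the $n$ largest terms of its list. Let $N$ be the least index with
$$S_n(\lambda)-S_N(d)\le6\varepsilon .$$
Then $N>n$, and the left side exceeds $5\varepsilon$ because $d_N^*<\varepsilon$.

Let $\beta$ consist of the $N$ largest terms of $d$. Let $\alpha$ consist of the $n$ largest terms of $\lambda$ and $N-n$ further terms, each at most $d_N^*$ and with total less than $\varepsilon$. Include the marked term of $\lambda$ among these if it is zero. Then
$$g:=\sum\alpha-\sum\beta\in[5\varepsilon,7\varepsilon].$$
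The differences $\Delta_k(\alpha,\beta)$ are at least $\mu\ge g$ for $1\le k\le n$. For $k\ge n$ they are nonincreasing, with final value $g$. Hence $\mu_+(\alpha,\beta)\ge g$. By (F5) and (F1), the remaining pair satisfies $\mu_+(\lambda',d')\ge-2\varepsilon$.

Transfer $g$ from the largest term of $\alpha$ to any term of $\lambda'$. The ratio is at most $7\varepsilon/(\mu-\varepsilon)$, which tends to $0$ with $\varepsilon$. By (F1), the finite pair becomes a block. By (F2), the remaining pair now has $\mu_+\ge\varepsilon$, so it belongs to the class. ∎

**Proposition 7.** *If $(\lambda,d)$ satisfies (M) and $\sigma_+=0$, then $\lambda_{>0}\oplus0_r\to d_{>0}$ for some $r\le\infty$, with $r=0$ if $\lambda_{>0}$ is infinite.*

*Proof.* Suppose first that $d$ has $N<\infty$ positive terms. For $k\ge N$, the sequence $\Delta_k$ is nonnegative and nondecreasing with lower limit $0$, so it vanishes. Thus $\lambda$ has at most $N$ positive terms. Padded with zeros to length $N$, they form a block with $d_{>0}$, and Lemma 3 applies.

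Now suppose $d_{>0}$ is infinite. Take $r=0$ if $\lambda_{>0}$ is infinite, and $r=\infty$ otherwise. It suffices to apply Lemma 4 to the class of pairs of infinite lists that satisfy (M) and $\sigma_+=0$ and can be ordered as
$$\lambda_1\ge\lambda_2\ge\dots\ge0,\qquad d_1\ge d_2\ge\dots>0 .$$
The block will consist of the first $n$ terms, with $n$ large enough to include the marked ones.

If $\Delta_n=0$ for arbitrarily large $n$, split at such an $n$, with no transfer.

Otherwise, let $j\ge0$ be the last index with $\Delta_j=0$. Then $\lambda_{j+1}>0$. Since $\sigma_+=0$, there are arbitrarily large $n$ with $\Delta_n=\min_{j<k\le n}\Delta_k$, and $\Delta_n\to0$ along these $n$. Transfer $\Delta_n$ from $\lambda_{j+1}$ to $\lambda_{n+1}$. The ratio $\Delta_n/(\lambda_{j+1}-\lambda_{n+1})$ tends to $0$.

The $k$-th partial sum of $\lambda-d$ is now $\Delta_k\ge0$ for $k\le j$, and $\Delta_k-\Delta_n\ge0$ for $j<k\le n$. It vanishes at $k=n$, so the first $n$ terms form a block. The remaining lists are still nonincreasing, and their differences are $\Delta_{n+k}$ for $k\ge1$. So the remaining pair belongs to the class. ∎

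## 6. Proofs of the theorems

*Proof of Theorem 2(b).* If both excesses are positive, apply Proposition 5. Otherwise, by symmetry, assume $\sigma_+=0<\sigma_-$. Then (T) forces $d_-\notin\ell^1$, and (M) gives $\lambda_-\notin\ell^1$.

Take $r$ from Proposition 7. We claim that $z(\lambda)\ge r+z(d)$. If $\lambda_{>0}$ is infinite, then $r=0$, and this is the first inequality in (Z). If $\lambda_{>0}$ is finite, it follows from the second, since $\#\lambda_{>0}+r=\#d_{>0}$. Hence, for some $r'\le\infty$,
$$\lambda=(\lambda_{>0}\oplus0_r)\oplus0_{z(d)}\oplus(\lambda_{<0}\oplus0_{r'})\ \to\ d_{>0}\oplus0_{z(d)}\oplus d_{<0}=d .$$
Here we use Proposition 7 on the first summand, and Proposition 6, with signs reversed, on the last. ∎

*Proof of Theorem 1.* We may take $T'$ to act on the same space as $T$. The conditions on $T'$ in statements 1 and 2 both say that $T'$ is compact and self-adjoint and has the same nonzero eigenvalues as $T$, with multiplicity. For statement 2 this is the spectral theorem. For statement 1, the numbers $(\pm\lambda)_k^*$ are norm-continuous unitary invariants by the min–max principle. Conversely, if the nonzero eigenvalues agree, then replacing those of modulus at most $\varepsilon$ by $0$ gives two unitarily equivalent finite-rank operators. So $T'$ is within $2\varepsilon$ of the unitary orbit of $T$. Thus statements 1 and 2 are equivalent.

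Conditions (M) and (T) ignore zero terms, so statement 2 implies statement 3 by Theorem 2(a).

Finally, assume (M) and (T). It suffices to find $r\le\infty$ with
$$\lambda_{>0}\oplus\lambda_{<0}\oplus0_r\to d,$$
since we can then take $T'$ to be the diagonal operator whose entries are the list on the left.

If $\sigma_++\sigma_->0$, take $r=\infty$. Then (Z) is automatic and Theorem 2(b) applies.

If $\sigma_+=\sigma_-=0$, Proposition 7 gives $r_\pm$ with $\lambda_{>0}\oplus0_{r_+}\to d_{>0}$ and $\lambda_{<0}\oplus0_{r_-}\to d_{<0}$. Take $r=r_++r_-+z(d)$. ∎

**Remark.** Every basis vector constructed above is a finite linear combination of the initial basis vectors, and boundedness of $E$ was not used in Lemma 4. So Theorem 2(b) also holds for any symmetric operator whose domain contains the initial basis. In the terminology of [4], the diagonal $d$ is *finitely derived* from $\lambda$.
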